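\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\let\rho=\varrho
\let\theta=\vartheta
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\err}{\operatorname{err}}
\newcommand{\redge}{r_{\mathrm{edge}}}

\begin{document}
\title{Edge-ordered Ramsey numbers of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox and Li showed that there is an edge-ordered graph on $2^{O(n^2\log^2n)}$
vertices such that in every red/blue colouring of its edges one colour class
contains all edge-ordered graphs on $n$ vertices. We prove that
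$2^{O(n\log n)}$ vertices suffice, which is optimal up to the constant in the
exponent. More generally, for $d$-degenerate edge-ordered graphs on $n$
vertices the smallest such host has $n^{\Theta(d)}$ vertices. In particular,
each of these graphs has edge-ordered Ramsey number at most $n^{O(d)}$, as
conjectured by Fox and Li.

The proof runs an iteration in a
dense model of a random host and transfers only the final copy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{edge-ordered graph} is a graph together with a linear order of its
edges, and copies of such graphs are required to respect this order. The
\emph{edge-ordered Ramsey number} $\redge(H)$ is the least number of vertices
of an edge-ordered graph $G$ such that every red/blue colouring of $E(G)$
yields a monochromatic copy of $H$. Since a complete graph has many
non-isomorphic edge orders, even the existence of $G$ does not follow directly
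from Ramsey's theorem. It was established by Balko and Vizer~\cite{BV}, whose
proof rests on the Graham--Rothschild theorem and gives enormous bounds. Fox
and Li~\cite{FL} obtained a single exponential bound, with one host serving
all graphs of a given order.

\begin{thm}[Fox \& Li]\label{thm:FL}
For every $n\ge2$ there is an edge-ordered graph on $2^{O(n^2\log^2n)}$
vertices such that in every red/blue colouring of its edges one colour class
contains all edge-ordered graphs on $n$ vertices.\qed
\end{thm}

Recently, Balko and Gli\v si\'c~\cite{BG} improved the known bounds for three
or more colours and treated hypergraphs, but for two colours their estimate is
weaker than Theorem~\ref{thm:FL}.

A graph is \emph{$d$-degenerate} if its vertices can be listed so that each of
them has at most $d$ earlier neighbours. For $d$-degenerate $H$ on $n$
vertices, Fox and Li bounded $\redge(H)$ by a power of $n$ whose exponent is
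superlinear in $d$, and they conjectured that $\redge(H)\le n^{O(d)}$. Our
main result confirms this conjecture in the stronger form of
Theorem~\ref{thm:FL}.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all integers $n>d\ge1$ there
is an edge-ordered complete graph $G$ on at most $n^{Cd}$ vertices with the
following property. In every red/blue colouring of $E(G)$, one colour class
contains all $d$-degenerate edge-ordered graphs on $n$ vertices.
\end{thm}

The exponent is best possible up to the value of $C$. Indeed, the $d$-th power
of the path on $n$ vertices is $d$-degenerate and has
$m=dn-\binom{d+1}{2}\ge dn/2$ edges. An injection of its vertex set into an
edge-ordered graph realises at most one of the $m!$ orders of its edges. So a
graph on $N$ vertices containing all of them satisfies $N^n\ge m!$ and, hence,
$N\ge(dn/2e)^{d/2}$. Since every graph on $n$ vertices is $(n-1)$-degenerate,
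we arrive at the following.

\begin{cor}\label{cor:main}
The least order of an edge-ordered graph with the property in
Theorem~\ref{thm:main} is $n^{\Theta(d)}$, and the least order of one with the
property in Theorem~\ref{thm:FL} is $2^{\Theta(n\log n)}$. In particular,
$\redge(H)\le2^{O(n\log n)}$ for every edge-ordered graph $H$ on $n$
vertices.\qed
\end{cor}

Let us describe the ideas behind the proof. As in~\cite{FL}, the edges of the
host are ordered by random labels. A failed attempt to embed $H$ greedily in
one colour reveals two sets between which this colour is rare on some interval
of labels, and the attempt is repeated inside these sets and inside this
interval. This approach goes back to Graham, R\"odl, and
Ruci\'nski~\cite{GRR}. Its weakness here is that the edges with labels in a
given interval form a sparse random graph. Each passage to a common
neighbourhood of $d$ vertices in such a graph costs a factor $n^{\Omega(d)}$,
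which we can afford only a bounded number of times.

Kam\v cev and Schacht~\cite{KS} met an obstacle of this kind when they
transferred the Erd\H os--Rado theorem to $G(n,p)$, where neighbourhoods are
too small for the classical iteration. They iterated in dense models instead
and transferred only the resulting copies to the random graph. Our argument has a
similar shape. In our dense model every pair of vertices carries many labels at once.
Two sets between which one colour is rare then behave like a complete
bipartite graph in the other colour, and we never pass to neighbourhoods
between such sets. This allows us to use a device of Conlon, Fox, and
Sudakov~\cite{CFS}, who alternated between the two colours to make the costs
of the attempts decrease geometrically. The transference principle of Conlon
and Gowers~\cite{CG}, which is used in~\cite{KS}, concerns fixed graphs. We
use a quantitative statement (Lemma~\ref{lem:transfer}) proved by
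Janson's inequality and a union bound over sparse witnesses. Union bounds of
this type are familiar from the work of R\"odl and Ruci\'nski~\cite{RR}, and
Nenadov~\cite{N} used one to join partial copies in the induced Ramsey
problem.

Two further ingredients are specific to edge orders. The interval of labels
shrinks during the iteration, and the labels are correlated through inner
products so that this is cheap. Moreover, a potential function keeps the rare
colours rare in the shrinking interval.

\subsection*{Organisation}
In Section~\ref{sec:main} we define the host, state an embedding lemma and a
doubling lemma, and derive Theorem~\ref{thm:main} from them. These two lemmata
are proved in Sections~\ref{sec:embed} and~\ref{sec:double}.
Section~\ref{sec:conclusion} lists two open problems. Throughout, $\log$
denotes the logarithm to base $2$.

\section{Proof of the main result}\label{sec:main}

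\subsection{The argument without edge orders}
For orientation, we sketch the strategy for an unordered $d$-degenerate graph
$H$. If the greedy embedding of a red copy of $H$ into a set $X$ fails, then
$X$ contains two sets of size $n^{-O(d)}|X|$ between which almost all edges
are blue. After $\lceil\log(d+1)\rceil$ levels of such splittings there are
$d+1$ sets that are pairwise almost blue, and they contain a blue copy of $H$.
The total loss is a factor $n^{O(d\log d)}$.

Suppose, however, that we already have $k$ sets that are pairwise almost red.
We can split $H$ into $k$ parts, each $\lfloor d/k\rfloor$-degenerate, and try
to embed one part into each set. Now a failure costs only a factor
$n^{O(d/k)}$. In this way $2^s$ pairwise almost red sets lead to $2^{s+1}$
pairwise almost blue sets at the cost of a factor $n^{s^{O(1)}d/2^s}$. We then
exchange the colours, and the exponents sum to $O(d)$.

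\subsection{The host graph}
It suffices to prove Theorem~\ref{thm:main} for $n$ larger than an absolute
constant, since smaller graphs can be padded with isolated vertices. We use
this assumption without further comment. Set $S=\lfloor\frac18\log d\rfloor$
and, for $s\ge0$,
\[
 h_s=8s+8\,,\qquad k_s=\lceil2^s/h_s\rceil\,,\qquad
 \rho_s=n^{-33-9(h_s+h_{s+1})}\,.
\]
Moreover, let
\[
 \Lambda=h_0+\dots+h_S\,,\qquad Q=\Lambda+\lceil\log(d+1)\rceil\,,\qquad
 L=4^{S+1}h_S^2+1\,.
\]
We have $Q=O(\log^2(2d))$ and $L=O(d^{1/4}\log^2(2d))$, and thus $Q,L\le n$.
Let $K$ be a power of two with $4n^3\le K\le n^4$. We identify the field $\FF$
of order $K^L$ in an arbitrary way with the set $[K]^L$ of words of length
$L$, and we put $\Omega=(\FF^4)^Q$. For $k\ge1$ and $\rho\in(0,1]$ let
\[
 D(k,\rho)=n^4\,|\Omega|\,\big(n^{35}/\rho\big)^{\lfloor d/k\rfloor}\,.
\]
This will be the loss caused by one level of splittings. Since
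$|\Omega|\le n^{16QL}$, $n^{35}/\rho_s\le n^{36h_s}$, and
$d/k_s\le dh_s2^{-s}$, the logarithm to base $n$ of the left-hand side
of~\eqref{eq:budget} below is at most
\[
 (\Lambda+1)(5+16QL)+36d\sum_{s\ge0}h_s^32^{-s}=O(d)\,.
\]
Hence, there is an absolute integer constant $C\ge240$ such that $N=n^{Cd}$
satisfies
\begin{equation}\label{eq:budget}
 2D(d+1,1)\cdot\prod_{s=0}^S\big(2D(k_s,\rho_s)\big)^{h_s}\le N^{1/4}\,.
\end{equation}

The host $G$ is the complete graph on $[N]$. Choose maps
$g_1,\dots,g_{n^5}\colon[N]\to\Omega$ independently and uniformly at random.
For an \emph{index} $\iota=(i,q)\in[n^5]\times[Q]$ and a pair $xx'$ set
\[
 \sigma_\iota(xx')=\big\langle g_i(x)_q,\,g_i(x')_q\big\rangle\in\FF=[K]^L\,,
\]
where $\langle\cdot,\cdot\rangle$ is the standard symmetric bilinear form on
$\FF^4$.

A \emph{type} is a tuple $(t,\iota,t',\iota',j)$, where $0\le t<t'<L$ are
integers, $\iota$ and $\iota'$ are indices, and $j\in[K]$. There are at most
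$L^2(n^5Q)^2K\le n^{18}$ types. Every edge of $G$ receives a uniformly random
type, independently of all other choices. The \emph{label} of an edge $xx'$ of
type $(t,\iota,t',\iota',j)$ is the word in $[K]^L$ that agrees with
$\sigma_\iota(xx')$ in positions $1,\dots,t$, agrees with
$\sigma_{\iota'}(xx')$ in positions $t+1,\dots,t'$, and has the letter $j$ in
all later positions. We order the edges lexicographically by their labels and
break ties arbitrarily. An event holds \emph{asymptotically almost surely} if
its probability tends to $1$ as $n\to\infty$, uniformly in $d$.

\subsection{Embedding and doubling}
Consider a red/blue colouring of $E(G)$, and write $\bar c$ for the colour
different from $c$. For a word $J$ over $[K]$ and disjoint non-empty sets
$X,X'\subseteq[N]$, let $\delta_{c,J}(X,X')$ be the proportion of pairs in
$X\times X'$ that have colour $c$ and a label starting with $J$.

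We denote the longest common prefix of two binary words by $w\wedge w'$. A
\emph{frame} of \emph{depth} $\ell\le\Lambda$ and \emph{size} $y$ consists of
\begin{itemize}
\item a word $J$ over $[K]$ of length $|J|<L$,
\item a non-empty set $W\subseteq\{0,1\}^\ell$ and disjoint sets
 $X_w\subseteq[N]$ of size $y$ for $w\in W$,
\item an integer $t(v)$ with $0\le t(v)<|J|$ for every word $v$ of the form
 $w\wedge w'$ with distinct $w,w'\in W$,
\end{itemize}
subject to the following condition.
\begin{enumerate}[label=(F)]
\item\label{it:F} For all distinct $w,w'\in W$ there is an index $\iota$ such
 that for all $x\in X_w$ and $x'\in X_{w'}$ the words $\sigma_\iota(xx')$ and
 $J$ agree in the first $t(w\wedge w')$ positions.
\end{enumerate}
The word $J$ describes the current interval of labels, and $t(w\wedge w')$
records the length of $J$ at the time when $X_w$ and $X_{w'}$ were separated.
We measure how common a colour is between two sets of a frame by
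\[
 \err_c(w,w')=K^{|J|-t(w\wedge w')}\cdot\delta_{c,J}(X_w,X_{w'})\,.
\]

The obstructions to a greedy embedding are the following. Given $y'$ and
$\rho$, a word $J$, and a letter $j$, a \emph{$(c,J,j)$-hole} is a pair
$(Y,Y')$ of disjoint sets of size $y'$ such that
\[
 \delta_{c,Jj}(Y,Y')\le\rho n^{-8}
\]
and, for some index $\iota$, all words $\sigma_\iota(xx')$ with $x\in Y$ and
$x'\in Y'$ start with $J$.

\begin{lemma}\label{lem:embed}
Asymptotically almost surely the following holds for every red/blue colouring
of $E(G)$ and each colour $c$. Suppose that a frame of size $y$ with $|W|=k$
satisfies $\err_{\bar c}(w,w')\le n^{-28}$ for all distinct $w,w'\in W$. Let
$\rho\in(0,1]$ and assume that $y'=\lfloor y/D(k,\rho)\rfloor\ge N^{3/4}$.
Suppose further that
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:big} $k>d$, or
\item\label{it:noholes} there are $n^2$ letters $j\in[K]$ and sets
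 $X_w^*\subseteq X_w$ of size at least $y/2$ for $w\in W$ such that no $X_w^*$
 contains a $(c,J,j)$-hole for any of these letters.
\end{enumerate}
Then colour $c$ contains every $d$-degenerate edge-ordered graph on $n$
vertices.
\end{lemma}

From now on we fix an outcome $G$ with this property. We call a colour
\emph{deficient} if it misses some $d$-degenerate edge-ordered graph on $n$
vertices. The second lemma performs one level of splittings.

\begin{lemma}\label{lem:double}
Let $c$ be a deficient colour. Consider a frame of depth $\ell<\Lambda$ and
size $y$ with $|W|\le n^2/2$, where $W$ is partitioned into $\alpha$ non-empty
groups of at most $\beta$ words each. Let $1\le k\le\alpha$ and $\rho\in(0,1]$
satisfy
\[
 y'=\lfloor y/D(k,\rho)\rfloor\ge N^{3/4}\qquad\text{and}\qquad
 |J|+\alpha(2k\ln\beta+1)<L\,.
\]
Suppose that every pair of distinct $w,w'\in W$ is assigned a colour $c_{ww'}$
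and a number $\eta_{ww'}>0$ with $\err_{c_{ww'}}(w,w')\le\eta_{ww'}$, and that
$c_{ww'}=\bar c$ and $\eta_{ww'}\le n^{-33}$ whenever $w$ and $w'$ lie in
different groups.

Then there are a union $W_0$ of at least $\alpha-k+1$ groups and a frame of
size $y'$ on $\{w0,w1\colon w\in W_0\}$, whose word has length at most
$|J|+\alpha(2k\ln\beta+1)$, such that
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:old} $\err_{c_{ww'}}(w\mu,w'\mu')\le n^9\eta_{ww'}$ for all
 distinct $w,w'\in W_0$ and $\mu,\mu'\in\{0,1\}$, and
\item\label{it:new} $\err_c(w0,w1)\le\rho$ for all $w\in W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that in some colouring of $E(G)$ both colours are deficient. Let $c_s$
be red for even $s$ and blue for odd $s$. For $s=0,\dots,S+1$ we construct a
frame of depth $h_0+\dots+h_{s-1}$ such that
\begin{equation}\label{eq:phase}
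 \err_{\bar c_s}(w,w')\le n^{-33-9h_s}\qquad\text{for all distinct }w,w'\in W,
\end{equation}
where $|W|=1$ for $s=0$ and $|W|=2^{h_{s-1}}\ge2^s$ for $s\ge1$. For $s=0$ we
take the empty word $J$ and the single set $[N]$.

Given the frame for some $s\le S$, we keep $2^s$ of its words and let each of
them form a group. We apply Lemma~\ref{lem:double} $h_s$ times with $c=c_s$,
$k=k_s$, and $\rho=\rho_s$. After each application, a surviving group is
replaced by the group of all words $w0$ and $w1$ with $w$ in the old group.
By~\ref{it:old} and~\ref{it:new}, after $i$ applications
\begin{itemize}
\item there are at least $2^s-i(k_s-1)$ groups, each with $2^i$ words,
\item $\err_{\bar c_s}(w,w')\le n^{-33-9(h_s-i)}$ for words in different
 groups, and
\item $\err_{c_s}(w,w')\le n^{9i}\rho_s$ for distinct words in the same group.
\end{itemize}
These bounds supply the colours $c_{ww'}$ and the numbers $\eta_{ww'}$ for the
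next application. Since $h_s(k_s-1)<2^s$, there are at least $k_s$ groups
before every application and there is at least one group at the end. As
$\bar c_{s+1}=c_s$ and $n^{9h_s}\rho_s=n^{-33-9h_{s+1}}$, such a group
satisfies~\eqref{eq:phase} for $s+1$.

We check the remaining assumptions of Lemma~\ref{lem:double}. Before every
application we have $|W|\le2^{S+h_S-1}\le128d^{9/8}\le n^2/2$. An application
for a given $s$ lengthens $J$ by at most $2^s(2^{s+1}h_s+1)\le3\cdot4^sh_s$,
and these bounds add up to at most $\sum_{s\le S}3\cdot4^sh_s^2<L$. Finally,
it divides the size by at most $2D(k_s,\rho_s)$. So by~\eqref{eq:budget} all
sizes are at least $2D(d+1,1)N^{3/4}$.

The last frame has $2^{h_S}>d$ words. We keep $d+1$ of them and apply
Lemma~\ref{lem:embed}\,\ref{it:big} with $c=c_{S+1}$ and $\rho=1$, which is
possible by~\eqref{eq:phase}. It shows that $c_{S+1}$ is not deficient, a
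contradiction.
\end{proof}

\section{Transferring copies from the dense model}\label{sec:embed}

\subsection{Outline of the proof}
To prove Lemma~\ref{lem:embed}, we split $H$ into $k$ parts and assign one
part to each set of the frame. An edge of $H$ is \emph{inner} if it lies
within a part and \emph{crossing} otherwise. We first choose a set $V_a$ for
every vertex $a$ of $H$, on which one of the maps $g_i$ is constant. The
values are chosen so that a single type per crossing edge guarantees a
suitable label. The inner edges are then embedded greedily, while the types of
the crossing edges are ignored. This gives many copies of $H$ in the dense
model, in which every pair has all types. Finally, we show that one of these
copies is present in $G$.

\subsection{Equidistribution, transference, and inner products}
We begin with the property of the maps $g_i$ that we need. Call
$\omega\in\Omega$ \emph{light} for a set $U$ and a number $i$ if
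$|U\cap g_i^{-1}(\omega)|<|U|/(2|\Omega|)$.

\begin{lemma}\label{lem:hash}
Asymptotically almost surely, for all $U_1,\dots,U_n\subseteq[N]$ of size at
least $n^2|\Omega|$ there is $i\in[n^5]$ such that, for every $a\in[n]$, at
most $|\Omega|/(8n)$ points are light for $U_a$ and $i$.
\end{lemma}

\begin{proof}
Fix a set $U$ of size $u\ge n^2|\Omega|$, and call $i$ bad for $U$ if more
than $|\Omega|/(8n)$ points are light. In that case some subset of $\Omega$ of
density at least $1/(8n)$ receives less than half of its expected share of
$U$. By Chernoff's inequality this has probability at most
$2^{|\Omega|}e^{-u/(64n)}\le e^{-u/(128n)}$. So the probability that at least
$n^4$ numbers $i$ are bad for $U$ is at most
\[
 \big(n^5e^{-u/(128n)}\big)^{n^4}\le e^{-n^3u/256}\le N^{-2u}\,,
\]
where we used $\ln N\le Cn\ln n$. By the union bound, with probability at
least $1-2/N$ fewer than $n^4$ numbers are bad for each such $U$. Then some
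$i\in[n^5]$ is bad for none of $U_1,\dots,U_n$.
\end{proof}

Let $H$ be a graph on $[n]$ whose vertex set is partitioned into parts, and
let $V_1,\dots,V_n$ be disjoint subsets of $[N]$ of size $z$. A
\emph{transversal} is a map $\psi$ with $\psi(a)\in V_a$ for all $a\in[n]$. A
random transversal is \emph{spread} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{it:S1} its restrictions to the parts are independent,
\item\label{it:S2} $\PP(\psi(a)=x)\le5/z$ for all $a$ and $x$, and
\item\label{it:S3} for every $T\subseteq[n]$ it takes any prescribed values on
 $T$ with probability at most $N^{-3|T|/4}$.
\end{enumerate}

\begin{lemma}\label{lem:transfer}
Asymptotically almost surely the types of the edges of $G$ have the following
property. Let $H$ be a $d$-degenerate graph on $[n]$ with a partition of its
vertex set and with a type $\theta_{ab}$ for every crossing edge $ab$. Let
$V_1,\dots,V_n$ be disjoint sets of size $z\ge N^{3/4}$, and let $\Gamma$ and
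$B$ be sets of at most $n^{-23}z^2$ pairs from $V_1\cup\dots\cup V_n$ each.

If some spread random transversal always maps all inner edges into $\Gamma$,
then there is a transversal that maps all inner edges into $\Gamma$ and every
crossing edge $ab$ to a pair of type $\theta_{ab}$ outside $B$.
\end{lemma}

We use Janson's inequality (see~\cite[Theorem~2.14]{JLR}) in the following
form. Let $I_\psi$ be the indicators of the events that certain non-empty sets
$A_\psi$ are contained in a binomial random set, and let
$Z=\sum_\psi\xi_\psi I_\psi$ with weights $\xi_\psi\ge0$. Then
\[
 \PP(Z=0)\le\exp\Big(-\frac{(\EE Z)^2}{2\Delta}\Big)\,,\qquad\text{where}\quad
 \Delta=\sum_{A_\psi\cap A_{\psi'}\ne\varnothing}
 \xi_\psi\xi_{\psi'}\,\EE(I_\psi I_{\psi'})
\]
and the sum runs over ordered pairs, including those with $\psi=\psi'$. The
weighted form follows from the usual one by repeating sets and approximating
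the weights by rationals.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Before exposing the types, we fix all objects in the statement and a suitable
spread distribution $\pi$. We may assume that the number $m'$ of crossing
edges is positive. For every crossing edge $ab$, each pair between $V_a$ and
$V_b$ has type $\theta_{ab}$ with the same probability $p\ge n^{-18}$, and all
these events are independent. Let $I_\psi$ indicate that $\psi$ maps every
crossing edge to a pair of the prescribed type, and set
\[
 Z=\sum_\psi\pi(\psi)\,p^{-m'}I_\psi\,,
\]
where we sum over the transversals that map no crossing edge into $B$.
By~\ref{it:S1} and~\ref{it:S2} we have $\EE Z\ge1-|B|(5/z)^2\ge1/2$.

Suppose that $\psi$ and $\psi'$ agree exactly on the set $T$, and that $T$
spans $m''\ge1$ crossing edges. Then they contribute at most
$\pi(\psi)\pi(\psi')p^{-m''}$ to $\Delta$, and $m''\le d|T|$. If $|T|=2$, then
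$T$ is a crossing edge and we use~\ref{it:S1} and~\ref{it:S2}. For $|T|\ge3$
we use~\ref{it:S3}. This gives
\[
 \Delta\le\frac{n^2}{2}\cdot\frac{25n^{18}}{z^2}
 +\sum_{i\ge3}\big(n\cdot n^{18d}N^{-3/4}\big)^i
 \le\frac{13n^{20}}{z^2}+2n^{57d}N^{-9/4}\le\frac{14n^{20}}{z^2}\,,
\]
since $N\ge n^{240d}$ and $z\le N$. Consequently,
$\PP(Z=0)\le\exp(-n^{-21}z^2)$.

For a given $z$ there are at most $n^n(n^{18}+2)^{n^2}$ choices for $H$, its
partition, and the types $\theta_{ab}$. There are at most $N^{nz}$ choices for
$V_1,\dots,V_n$, and then at most $(en^{25})^{2n^{-23}z^2}$ choices for
$\Gamma$ and $B$. Each of these three numbers is at most $\exp(n^{-22}z^2)$.
The union bound over all these choices and over $z$ completes the proof.
\end{proof}

The last tool produces points of $\Omega$ with prescribed inner products such
that any two of them are essentially uniform subject to their own constraint.

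\begin{lemma}\label{lem:gram}
Let $\hat w_1,\dots,\hat w_n\in\{0,1\}^Q$, and let $\gamma(v)\in\FF$ be given
for every binary word $v$ of length less than $Q$. Then there are random
points $\omega_1,\dots,\omega_n\in\Omega$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:one} Each $\omega_a$ takes any given value with probability at
 most $2/|\Omega|$.
\item\label{it:two} If $\hat w_a\ne\hat w_b$, $v=\hat w_a\wedge\hat w_b$, and
 $q=|v|+1$, then $\langle(\omega_a)_q,(\omega_b)_q\rangle=\gamma(v)$, and
 $(\omega_a,\omega_b)$ takes any given value with probability at most
 $2|\FF|/|\Omega|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=|\FF|\ge4n^3$ and fix distinct $\zeta_1,\dots,\zeta_n\in\FF$. For every
binary word $v$ of length less than $Q$ choose a uniformly random matrix
$M_v\in\mathrm{GL}_4(\FF)$, all independently. For $a\in[n]$ and $q\in[Q]$,
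let $v$ consist of the first $q-1$ letters of $\hat w_a$ and set
\[
 (\omega_a)_q=
 \begin{cases}
  M_v\,(1,\zeta_a,0,0)^{\top}&\text{if the $q$-th letter of $\hat w_a$ is $0$,}\\
  (M_v^{\top})^{-1}(\gamma(v),0,1,\zeta_a)^{\top}&\text{if it is $1$.}
 \end{cases}
\]
The inner products are as claimed. Different coordinates $q$ use different
matrices and are therefore independent. Each $(\omega_a)_q$ is a uniformly
random non-zero vector, and $(F^4-1)^{-Q}\le2/|\Omega|$ gives~\ref{it:one}.

Now let $a$, $b$, $v$, and $q$ be as in~\ref{it:two}. In a coordinate before
$q$, one uniformly random invertible matrix is applied to two linearly
independent vectors. So we obtain a uniformly random linearly independent
pair. In a coordinate after $q$ we obtain two independent uniformly random
non-zero vectors. In both cases there are at least $F^8(1-1/F)^2$ equally
likely outcomes.

For coordinate $q$, note that the action
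$(x,x')\mapsto(Mx,(M^\top)^{-1}x')$ of $\mathrm{GL}_4(\FF)$ is transitive on
the pairs of non-zero vectors with a given inner product $\gamma$. Indeed, for
such a pair, $x$ extends to a basis whose inner products with $x'$ are
$(\gamma,0,0,0)$ if $\gamma\ne0$, and $(0,1,0,0)$ if $\gamma=0$. Hence, there
are at least $(F^4-1)(F^3-1)\ge F^7(1-1/F)^2$ equally likely outcomes in
coordinate $q$. Altogether, every value of $(\omega_a,\omega_b)$ has
probability at most $F^{1-8Q}(1-1/F)^{-2Q}\le2F/|\Omega|^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:embed}}
We assume that the conclusions of Lemmata~\ref{lem:hash}
and~\ref{lem:transfer} hold. Let $H$ be an edge-ordered graph on $[n]$ in
which every vertex has at most $d$ smaller neighbours. In case~\ref{it:big} we
put $X_w^*=X_w$ and choose any $n^2$ letters. In both cases we assign to every
edge $ab$ of $H$ one of the $n^2$ letters, denoted by $j_{ab}$, in such a way
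that the letters increase strictly along the edge order. It suffices to find a
copy of the underlying graph of $H$ in colour $c$ in which the label of every
edge $ab$ starts with $Jj_{ab}$.

Going through the vertices in increasing order, we assign to each $a\in[n]$ a
word $w_a\in W$ that is used least often among its smaller neighbours. This
partitions $H$ into parts, and every vertex has at most
$d_0=\lfloor d/k\rfloor$ smaller neighbours in its own part. In particular,
there are no inner edges in case~\ref{it:big}. Fix a proper vertex colouring
of $H$ with colours in $\{0,1\}^{\lceil\log(d+1)\rceil}$. Let
$\hat w_a\in\{0,1\}^Q$ consist of $w_a$, followed by the colour of $a$,
followed by zeros. For an edge $ab$ we have $\hat w_a\neq\hat w_b$, and we
write $v_{ab}=\hat w_a\wedge\hat w_b$ and $q_{ab}=|v_{ab}|+1$. If $ab$ is
crossing, then $v_{ab}=w_a\wedge w_b$, so $t(v_{ab})$ is defined by the frame.
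We set $t(v)=0$ for all words $v$ for which the frame does not define it. This
applies to $v_{ab}$ for every inner edge $ab$, because this word has length at
least the depth of the frame.

Let $z=\lceil y/(6n|\Omega|)\rceil$. The definition of $y'$ yields
\begin{equation}\label{eq:z}
 z\ge\frac{n^3}{6}\big(n^{35}/\rho\big)^{d_0}y'\ge N^{3/4}\,.
\end{equation}

\begin{claim}\label{cl:cells}
There are $i\in[n^5]$ and disjoint sets $V_a\subseteq X^*_{w_a}$ of size $z$
for $a\in[n]$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:agree} For every edge $ab$ of $H$ and all $x\in V_a$ and
 $x'\in V_b$, the word $\sigma_{(i,q_{ab})}(xx')$ agrees with $J$ in positions
 $t(v_{ab})+1,\dots,|J|$.
\item\label{it:bad} Let $B$ be the set of pairs that join $V_a$ and $V_b$ for
 some crossing edge $ab$, have colour $\bar c$, and have a label starting with
 $J$. Then $|B|\le n^{-23}z^2$.
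\end{enumerate}
\end{claim}

\begin{proof}
Choose disjoint sets $U_a\subseteq X^*_{w_a}$ of size
$\lfloor y/(2n)\rfloor\ge y/(3n)\ge n^2|\Omega|$, and let $i$ be given by
Lemma~\ref{lem:hash}. For every binary word $v$ of length less than $Q$,
choose $\gamma(v)$ uniformly at random among the elements of $\FF$ that agree
with $J$ in positions $t(v)+1,\dots,|J|$. Given these elements, choose
$\omega_1,\dots,\omega_n$ by Lemma~\ref{lem:gram}, and set
$C_a=U_a\cap g_i^{-1}(\omega_a)$. Then~\ref{it:agree} holds for the sets
$C_a$.

Each $\omega_a$ is light for $U_a$ and $i$ with probability at most $1/(4n)$.
So with probability at least $3/4$ we have $|C_a|\ge z$ for all $a$.

Consider a crossing edge $ab$ and put $t=t(v_{ab})$. A given pair
$(x,x')\in U_a\times U_b$ lies in $C_a\times C_b$ only if $\gamma(v_{ab})$
equals $\sigma_{(i,q_{ab})}(xx')$, which has probability at most
$K^{|J|-t}/|\FF|$. By Lemma~\ref{lem:gram}\,\ref{it:two}, the pair therefore
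lies in $C_a\times C_b$ with probability at most $2K^{|J|-t}/|\Omega|^2$. On
the other hand, the bound on $\err_{\bar c}(w_a,w_b)$ shows that at most
$n^{-28}K^{t-|J|}y^2$ pairs in $U_a\times U_b$ have colour $\bar c$ and a
label starting with $J$. Summing over at most $n^2/2$ crossing edges, we see
that the expected number of such pairs between the sets $C_a$ is at most
\[
 n^{-26}y^2/|\Omega|^2\le36n^{-24}z^2\,.
\]
By Markov's inequality, this number is at most $n^{-23}z^2$ with probability
at least $1/2$. We fix an outcome for which both events occur and take any
subsets $V_a\subseteq C_a$ of size $z$.
\end{proof}

For an inner edge $ab$, let $\Gamma_{ab}$ consist of the pairs between $V_a$
and $V_b$ that have colour $c$ and a label starting with $Jj_{ab}$.

\begin{claim}\label{cl:spread}
There are a set $\Gamma\subseteq\bigcup_{ab}\Gamma_{ab}$ of at most
$n^{-23}z^2$ pairs and a spread random transversal that always maps all inner
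edges into $\Gamma$.
\end{claim}

\begin{proof}
If there are no inner edges, then we take $\Gamma=\varnothing$ and a uniformly
random transversal. Otherwise we are in case~\ref{it:noholes} and $d_0\ge1$.
In particular, $n^{35}/\rho\le D(k,\rho)\le N^{1/4}$, as $y'\ge N^{3/4}$.

Let $ab$ be an inner edge. Since $t(v_{ab})=0$,
Claim~\ref{cl:cells}\,\ref{it:agree} shows that $\sigma_{(i,q_{ab})}$ starts
with $J$ on all pairs between $V_a$ and $V_b$. As $X^*_{w_a}$ contains no
$(c,J,j_{ab})$-hole, the graph $\Gamma_{ab}$ has density more than
$\rho n^{-8}$ between any sets $Y\subseteq V_a$ and $Y'\subseteq V_b$ of size
$y'$.

We form $\Gamma$ by keeping each pair of $\bigcup_{ab}\Gamma_{ab}$
independently with probability $n^{-26}$. By Markov's inequality,
$|\Gamma|\le n^{-23}z^2$ with probability at least $1-1/n$. The expected
number of pairs of $\Gamma$ between sets $Y$ and $Y'$ as above is at least
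$\rho n^{-34}(y')^2\ge N^{1/2}y'$, and there are at most $N^{2y'}$ choices for
$(Y,Y')$. By Chernoff's inequality we may therefore assume that $\Gamma$ has
density at least $\rho'=\rho n^{-35}$ between all such sets. By averaging, the
same holds for subsets of size at least $y'$.

Fix a part of $H$, and suppose that at most $z/2$ vertices of each $V_a$ are
forbidden. We embed the vertices of the part in increasing order. At any time,
the \emph{candidates} for an unembedded vertex $b$ are the non-forbidden
vertices of $V_b$ that are $\Gamma$-adjacent to the images of all embedded
neighbours of $b$ in the part. We choose the image of $a$ uniformly among
those of its candidates that are $\Gamma$-adjacent to at least a
$\rho'$-fraction of the candidates for $b$, for every larger neighbour $b$ of
$a$ in the part. By~\eqref{eq:z}, every unembedded vertex then always has at
least
\[
 (\rho')^{d_0}z/2\ge(n+1)y'
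\]
candidates. By the density of $\Gamma$, each $b$ rules out fewer than $y'$
candidates for $a$. So there are at least $y'$ choices in every step.
Consequently, the resulting random embedding takes prescribed values on a set
$T$ with probability at most $(y')^{-|T|}\le N^{-3|T|/4}$.

We construct $\lfloor z/2\rfloor$ such distributions one after another. The
\emph{load} of $x\in V_a$ is the sum, over the distributions constructed so
far, of the probabilities that $a$ is mapped to $x$. In each construction we
forbid the vertices of load at least $1$. The total load of $V_a$ never
exceeds $z/2$, so at most $z/2$ of its vertices are forbidden. All final loads
are at most $2$. Hence, under the average of these distributions, $a$ is
mapped to any given vertex with probability at most
$2/\lfloor z/2\rfloor\le5/z$, and the bound $N^{-3|T|/4}$ remains valid.
Sampling independently for the different parts gives a spread random
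transversal.
\end{proof}

For a crossing edge $ab$, let $\iota_{ab}$ be an index provided by~\ref{it:F}
for $w_a$ and $w_b$, and set
\[
 \theta_{ab}=\big(t(v_{ab}),\ \iota_{ab},\ |J|,\ (i,q_{ab}),\ j_{ab}\big)\,.
\]
This is a type, because $t(v_{ab})<|J|<L$. By~\ref{it:F} and
Claim~\ref{cl:cells}\,\ref{it:agree}, every pair of type $\theta_{ab}$ between
$V_a$ and $V_b$ has a label starting with $Jj_{ab}$. If such a pair is not in
$B$, then it has colour $c$. Owing to Claims~\ref{cl:cells}
and~\ref{cl:spread} we can apply Lemma~\ref{lem:transfer}. The transversal it
provides maps every edge $ab$ of $H$, inner or crossing, to a pair of colour
$c$ whose label starts with $Jj_{ab}$. This is the desired copy of $H$.\qed

\section{Doubling a frame}\label{sec:double}

In this section we prove Lemma~\ref{lem:double}. We proceed in rounds. In each
round one letter is appended to $J$, and some sets $X_w$ are \emph{split},
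which means that they are replaced by the two sides $X_{w0}$ and $X_{w1}$ of a
hole. The difficulty is to ensure that the rare colours do not become
concentrated on the new word or on the new sets.

\subsection{The potential}
At any time, the \emph{pieces} of a word $w\in W$ are either the single set
$X_w$ or the two sets $X_{w0}$ and $X_{w1}$. In the first case the piece $Y$
has weight $\kappa(Y)=1$. In the second case both pieces have weight
$1/(4n^2)$, and an integer $t(w)$ has been defined. With $J$ denoting the
current word, we set
\begin{align*}
 \Phi={}&\sum_{\{w,w'\}}\ \sum_{Y,Y'}
 \frac{\kappa(Y)\kappa(Y')}{\eta_{ww'}}\,
 K^{|J|-t(w\wedge w')}\,\delta_{c_{ww'},J}(Y,Y')\\
 &+\sum_{w\text{ split}}\frac{n^8}{K\rho}\,
 K^{|J|-t(w)}\,\delta_{c,J}(X_{w0},X_{w1})\,.
\end{align*}
Here $\{w,w'\}$ runs over the pairs of distinct words in $W$, and $Y$ and $Y'$
run over the pieces of $w$ and $w'$, respectively. Initially we have
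$\Phi\le\binom{|W|}{2}\le n^4/8$.

We shall see that appending a letter multiplies $\Phi$ by at most $1+1/n$, and
that splitting a set increases $\Phi$ by at most $1$. There will be fewer than
$L\le n$ rounds and at most $n^2/2$ splittings. Thus, by induction, at all
times
\begin{equation}\label{eq:Phi}
 \Phi\le e\,(n^4/8+n^2/2)\le n^4\,.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:double}}
As long as at least $k$ groups contain unsplit words, we select $k$ such
groups and perform the following round. Call an unsplit word $w$
\emph{$j$-splittable} if every subset of $X_w$ that misses at most $y/(2n^2)$
vertices of $X_w$ contains a $(c,J,j)$-hole. A letter $j$ is \emph{useful} if,
in one of the selected groups, at least a $1/(2k)$-fraction of the unsplit
words are $j$-splittable.

\begin{claim}\label{cl:useful}
Fewer than $2n^2$ letters are not useful.
\end{claim}

\begin{proof}
Suppose otherwise, and choose one unsplit word uniformly at random from each
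selected group. If $j$ is not useful, then with probability at least $1/2$
none of the chosen words is $j$-splittable. Hence, there are a choice $W'$ of
$k$ words and a set of $n^2$ letters such that no word of $W'$ is
$j$-splittable for any of these letters. For $w\in W'$ and each of the letters
we can destroy all corresponding holes in $X_w$ by removing at most $y/(2n^2)$
vertices. Removing all these vertices leaves a set $X_w^*$ of size at least
$y/2$.

The sets $X_w$ with $w\in W'$ form a frame with the current word $J$. Their
words lie in different groups, so~\eqref{eq:Phi} yields
$\err_{\bar c}(w,w')\le n^4\cdot n^{-33}\le n^{-28}$ for distinct
$w,w'\in W'$. By Lemma~\ref{lem:embed}\,\ref{it:noholes} the colour $c$ is not
deficient, contrary to our assumption.
\end{proof}

For either colour $c'$ and any two pieces $Y$ and $Y'$ we have
$\sum_{j\in[K]}\delta_{c',Jj}(Y,Y')=\delta_{c',J}(Y,Y')$. Therefore, if we
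append a uniformly random letter to $J$, then the expected value of the new
potential equals the old potential. By Claim~\ref{cl:useful} there is a useful
letter $j$ for which the potential grows by a factor of at most
\[
 \frac{K}{K-2n^2}\le1+\frac1n\,.
\]
We write $J_0$ for the old word and replace it by $J=J_0j$.

Next we split, one after another, the words that were $j$-splittable at the
start of the round. Let $w$ be such a word and let $\Phi_w$ be the sum of
those terms of the current potential that involve the piece $X_w$. For
$x\in X_w$, let $f(x)$ be the same sum with the set $\{x\}$, of weight $1$, in
place of $X_w$. The average of $f$ on $X_w$ is $\Phi_w$. So all but at most
$y/(2n^2)$ vertices of $X_w$ satisfy $f(x)\le2n^2\Phi_w$, and these vertices
contain a $(c,J_0,j)$-hole $(X_{w0},X_{w1})$. We replace $X_w$ by these two
sets and put $t(w)=|J_0|$.

The terms that involved $X_w$ are replaced by terms whose sum is at most
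\[
 2\cdot\frac{1}{4n^2}\cdot2n^2\Phi_w=\Phi_w\,.
\]
The only other new term is the one for the pair $(X_{w0},X_{w1})$. It equals
$n^8\rho^{-1}\delta_{c,J_0j}(X_{w0},X_{w1})$, which is at most $1$ by the
definition of a hole. This completes the round and verifies the two assertions
behind~\eqref{eq:Phi}.

Since $j$ was useful, the round multiplies the number of unsplit words in some
group by at most $1-1/(2k)$. This can happen at most $2k\ln\beta+1$ times to
any one group. So the process stops after at most $\alpha(2k\ln\beta+1)$
rounds, and $|J|<L$ holds throughout. When it stops, at least $\alpha-k+1$
groups are completely split. Let $W_0$ be their union.

The sets $X_{w0}$ and $X_{w1}$ with $w\in W_0$ form a frame of size $y'$ with
the final word $J$. Indeed, for pieces of different words
condition~\ref{it:F} is inherited from the original frame. For the two pieces
of $w$ we have $w0\wedge w1=w$ and $t(w)<|J|$, and~\ref{it:F} is part of the
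definition of a hole. Finally, every term of $\Phi$ is at most $n^4$
by~\eqref{eq:Phi}. For distinct $w,w'\in W_0$ this gives
\[
 \err_{c_{ww'}}(w\mu,w'\mu')\le n^4(4n^2)^2\eta_{ww'}\le n^9\eta_{ww'}
 \qquad\text{and}\qquad
 \err_c(w0,w1)\le n^4\cdot\frac{K\rho}{n^8}\le\rho\,,
\]
which are assertions~\ref{it:old} and~\ref{it:new}.\qed

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Hosts for a single graph}
The lower bound in Corollary~\ref{cor:main} uses that the host contains many
different edge orders, and it says nothing about $\redge(H)$ for a single
graph $H$. For an edge-ordered $K_n$ we now know
\[
 2^{\Omega(n)}\le\redge(H)\le2^{O(n\log n)}\,,
\]
where the lower bound is the one for the ordinary Ramsey number. We do not
know whether the logarithm is needed. For induced Ramsey numbers the analogous
logarithm was removed by Arag\~ao, Campos, Dahia, Filipe, and
Marciano~\cite{ACDFM}. By Corollary~\ref{cor:main}, an exponential bound on
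$\redge(H)$ would require hosts that depend on $H$.

\subsection{More colours}
Our proof uses that one colour is predominant wherever the other one is rare.
For a fixed number $q\ge3$ of colours, the best bound we are aware of for
graphs on $n$ vertices is $2^{O_q(n^4\log n)}$, due to Balko and
Gli\v si\'c~\cite{BG}. It would be interesting to decide whether
Theorem~\ref{thm:main} holds for $q$ colours with a constant $C$ depending on
$q$.

\end{document}
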